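# A short proof of Khabibullin's criterion for zero subsequences of the Bernstein space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Khabibullin characterized the zero subsequences of the Bernstein space $B_\sigma^\infty$ by an inequality for test functions on the real line. We give a short, self-contained proof of the full theorem. Sufficiency follows from one separation argument in the space of continuous functions on a circle, followed by taking the integer part of a monotone function. The proof uses neither Jensen measures nor $\bar\partial$-estimates.

## 1. The theorem

Write $z=x+iy$, $\mathbb R_*=\mathbb R\setminus\{0\}$ and $\mathbb C_*=\mathbb C\setminus\{0\}$. Fix $\sigma>0$ and a sequence $\Lambda=(\lambda_k)$ in $\mathbb C_*$ with no finite limit point. Repetitions are allowed.

The Bernstein space $B_\sigma^\infty$ consists of the entire functions $f$ such that $\log|f(z)|\le\sigma|y|+c_f$ on $\mathbb C$ for some constant $c_f$. We call $\Lambda$ a *zero subsequence* for $B_\sigma^\infty$ if some $f\not\equiv0$ in this space vanishes on $\Lambda$, counting multiplicities.

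For an integrable function $\varphi$ on the line, put
$$
P\varphi(z)=\frac1\pi\int_{\mathbb R}\frac{|y|}{|z-t|^2}\,\varphi(t)\,dt\quad(y\ne0),\qquad P\varphi(x)=\varphi(x).
$$
If $\varphi$ is $C^2$ near $x$, put
$$
A\varphi(x)=\frac1\pi\,\mathrm{p.v.}\!\int_{\mathbb R}\frac{\varphi(t)-\varphi(x)}{(t-x)^2}\,dt
=\frac1\pi\int_0^\infty\frac{\varphi(x+t)+\varphi(x-t)-2\varphi(x)}{t^2}\,dt .
$$
This is the quantity denoted $(-\mathrm H\varphi)'(x)$ in [1], where $\mathrm H$ is the Hilbert transform.

For $m\in\{2,3,\dots,\infty\}$, the class $R\mathcal P_0^m$ consists of the continuous functions $\varphi:\mathbb R_*\to[0,\infty)$ with the following properties:

- $\varphi(x)=0$ for all large $|x|$;
- $\limsup_{x\to0}\varphi(x)/\log(1/|x|)\le1$;
- on the open set $\{\varphi>0\}$, the function $\varphi$ is $C^m$ and $A\varphi\ge0$.

Finally, for integrable $\varphi\ge0$ set
$$
L(\varphi)=\sum_k P\varphi(\lambda_k)-\frac\sigma\pi\int_{\mathbb R}\varphi\,dx\ \in(-\infty,+\infty].
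$$

**Theorem.** *For each $m\in\{2,3,\dots,\infty\}$ the following are equivalent.*

- **(i)** *$\Lambda$ is a zero subsequence for $B_\sigma^\infty$.*
- **(ii)** *$L$ is bounded above on $R\mathcal P_0^m$.*
- **(iii)** *$L$ is bounded above on $R\mathcal P_0^m\cap C^\infty(\mathbb R_*)$.*
- **(iv)** *$L$ is bounded above on the set of $\varphi\in C_c^\infty(\mathbb R)$ such that $\varphi\ge0$ and $A\varphi(x)\ge-1/(1+x^2)$ on $\mathbb R$.*

Since (i) does not involve $m$, the equivalence of (i), (ii) and (iii) is the Main Theorem of [1], including its clause "for some (for any) $m$".

### Previous results

Khabibullin announced the equivalence of (i)–(iii) without proof in [1]. It was established by B. N. Khabibullin, Talipova and F. B. Khabibullin [2]. Baiguskarov, Talipova and Khabibullin [3] treated more general majorants that are harmonic off the real axis. Criteria for much wider classes of majorants, in terms of Jensen potentials in the plane, are given in [4] and [5].

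The most streamlined argument I know is that of [5, §§2–3]. I have not consulted the full texts of [2] and [3], so my comparison is with this later treatment. It imports three substantial results:

1. the bijection between Jensen measures and Jensen potentials, with the associated Poisson–Jensen formula;
2. a general duality theorem, which produces a subharmonic function from inequalities for Jensen measures;
3. a theorem of Baiguskarov and Khabibullin on holomorphic minorants of subharmonic functions, which rests on the Hörmander–Bombieri $L^2$ method (see [6]).

To deduce the theorem above by that route, one must also pass between potentials in the plane and test functions on the line.

### What is new

The contribution of this paper is the proof, together with the intermediate condition (iv), which I have not seen elsewhere. The proof needs none of the three results just listed. It rests on three observations.

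- Adding the single function $\frac12\log(1+x^{-2})$ reduces the problem to ordinary smooth test functions. This gives (iv).
- For these functions, $(1+x^2)A\varphi$ is continuous on the circle $\mathbb R\cup\{\infty\}$. One application of the ordinary separation theorem therefore suffices, with no exhaustion of the plane.
- The resulting subharmonic function has all its extra Riesz mass on the real line. There the mass can be made integer-valued by rounding.

We use only textbook tools: the Hahn–Banach and Riesz theorems, the fact that a positive distribution is a measure, Green's formula, Weyl's lemma, Weierstrass's theorem on prescribed zeros, and the first properties of subharmonic functions.

Several ideas are borrowed. The overall plan, from duality to a subharmonic function and then to an entire function, is Khabibullin's; compare also Koosis's superharmonic majorants [7]. Taking integer parts is a classical device in Beurling–Malliavin theory [7, 8]. The possibility of absorbing a logarithmic loss by means of Riesz mass appears in [6]. The convexity inequality in Step 1 is that of Córdoba and Córdoba [9].

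The implication (ii)⇒(iii) is trivial. We prove (iii)⇒(iv)⇒(i) in §3 and (i)⇒(ii) in §4.

## 2. Elementary formulas

All test functions are real-valued. If $\varphi$ is integrable and $C^2$ near $x$, dominated convergence gives
$$
\frac{P\varphi(x+iy)-\varphi(x)}{|y|}
=\frac1\pi\int_0^\infty\frac{\varphi(x+t)+\varphi(x-t)-2\varphi(x)}{t^2+y^2}\,dt
\ \xrightarrow[y\to0]{}\ A\varphi(x).\tag{1}
$$

We shall use the function
$$
\psi(x)=\frac12\log\Big(1+\frac1{x^2}\Big)=\int_0^1\frac{s}{x^2+s^2}\,ds .
$$
The integrand is $\pi$ times a Poisson kernel. The semigroup property of these kernels and (1) give
$$
\int_{\mathbb R}\psi\,dx=\pi,\qquad
P\psi(z)=\frac12\log\frac{x^2+(1+|y|)^2}{x^2+y^2},\qquad
A\psi(x)=\frac1{1+x^2}\quad(x\neq0).\tag{2}
$$

For $u\in L^1_{\rm loc}(\mathbb C)$, let $\mu[u]$ be the distribution $\frac1{2\pi}\Delta u$. It is positive when $u$ is subharmonic. For an entire function $f\not\equiv0$, the distribution $\mu[\log|f|]$ is the counting measure of the zeros of $f$. We write $n_\Lambda$ for the counting measure of $\Lambda$, and regard measures on $\mathbb R$ as measures on $\mathbb C$.

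Let $G_\lambda(z)=\log^+\big|(z-\bar\lambda)/(z-\lambda)\big|$. For nonreal $\lambda$ this is the Green function of the half-plane containing $\lambda$, extended by zero. For real $\lambda$ it is zero.

For $\Phi\in C_c^\infty(\mathbb C)$, $\varphi=\Phi|_{\mathbb R}$, $\lambda\in\mathbb C$ and $t\in\mathbb R$, we have
$$
\mu\big[\log|z-t|\big](\Phi)=\varphi(t),\qquad
\mu\Big[\operatorname{Re}\frac1{t-z}\Big](\Phi)=\varphi'(t),\tag{3}
$$
$$
\mu\big[|y|\big](\Phi)=\frac1\pi\int_{\mathbb R}\varphi\,dx,\qquad
\mu[G_\lambda](\Phi)=P\varphi(\lambda)-\Phi(\lambda),\tag{4}
$$
$$
\mu\Big[\frac{|y|}{|z-t|^2}\Big](\Phi)=A\varphi(t).\tag{5}
$$

Here (3) is the formula for the fundamental solution of $\Delta$, together with its derivative in $t$. The identities (4) are Green's formula in a half-plane.

To prove (5), note that $\log|z|$ has a locally integrable gradient. Hence, as $s\downarrow0$,
$$
\frac{G_{t+is}+G_{t-is}}{2s}
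=\frac{\big|\log|z-t+is|-\log|z-t-is|\big|}{2s}
\longrightarrow\frac{|y|}{|z-t|^2}\quad\text{in }L^1_{\rm loc}.
$$
By (4), applying $\mu[\,\cdot\,](\Phi)$ to the left side gives $(P\varphi(t+is)-\varphi(t))/s+O(s)$. This tends to $A\varphi(t)$ by (1).

## 3. Sufficiency

### Step 1. Removing the singularity: (iii)⇒(iv)

Let $C$ be an upper bound in (iii), and let $\varphi$ be as in (iv). The function $g=\psi+\varphi$ is positive, integrable and smooth on $\mathbb R_*$. It tends to $0$ at infinity and equals $\log(1/|x|)+O(1)$ near $0$. By (2), $Ag\ge0$ on $\mathbb R_*$. It remains to make its support bounded.

For $\varepsilon>0$, let $F$ be the convolution of $s\mapsto(s-2\varepsilon)^+$ with an even nonnegative mollifier supported in $[-\varepsilon,\varepsilon]$. Then $F$ is smooth, convex and nondecreasing. It vanishes on $(-\infty,\varepsilon]$, and $s-2\varepsilon\le F(s)\le s$ for $s\ge0$. By convexity,
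$$
F(g(t))-F(g(x))\ge F'(g(x))\,\big(g(t)-g(x)\big),
$$
so $A(F\circ g)\ge F'(g)\,Ag\ge0$ on $\mathbb R_*$. Thus $F\circ g\in R\mathcal P_0^m\cap C^\infty(\mathbb R_*)$, and
$$
\sum_kP(F\circ g)(\lambda_k)\le C+\frac\sigma\pi\int g\,dx=C+\sigma+\frac\sigma\pi\int\varphi\,dx .
$$
As $\varepsilon\to0$, we have $P(F\circ g)\to Pg\ge P\varphi$ pointwise on $\mathbb C_*$. Fatou's lemma gives $L(\varphi)\le C+\sigma$, which proves (iv).

From now on assume (iv), with upper bound $K>0$.

### Step 2. Separation

Let $X$ be the circle $\mathbb R\cup\{\infty\}$. For $\varphi\in C_c^\infty(\mathbb R)$, the function $A\varphi$ is continuous. Off the support of $\varphi$ it equals $\frac1\pi\int\varphi(t)(t-x)^{-2}dt$. Therefore
$$
T\varphi(x)=-(1+x^2)A\varphi(x),\qquad T\varphi(\infty)=-\frac1\pi\int\varphi\,dx
$$
defines a linear map $T:C_c^\infty(\mathbb R)\to C(X)$.

Let $\varphi\ge0$. At a maximum point of $\varphi$ we have $A\varphi\le0$, so $\max_XT\varphi\ge0$. Condition (iv) applies to $\varphi/c$ for every $c>\max_XT\varphi$. Hence
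$$
L(\varphi)\le K\max_XT\varphi\qquad\big(0\le\varphi\in C_c^\infty(\mathbb R)\big).\tag{6}
$$
In particular $L(\varphi)$ is finite. Every function in $C_c^\infty(\mathbb R)$ is dominated in absolute value by a nonnegative one. So the series defining $L$ converges absolutely on all of $C_c^\infty(\mathbb R)$, and $L$ is a linear functional there.

By (6), the convex cone
$$
\big\{K\,T\varphi-L(\varphi)\cdot\mathbf 1:\ 0\le\varphi\in C_c^\infty(\mathbb R)\big\}\subset C(X)
$$
is disjoint from the open convex cone of strictly negative functions. By the Hahn–Banach theorem, some nonzero continuous functional is $\ge0$ on the first cone and $\le0$ on the second. This functional is positive, so after normalization it is a probability measure $\kappa$ on $X$. For $\varphi\ge0$ we have $T\varphi(\infty)\le0$, and thus
$$
L(\varphi)\le K\int_XT\varphi\,d\kappa\le-\int_{\mathbb R}A\varphi\,dw,
\qquad\text{where } dw(t)=K(1+t^2)\,d\kappa(t)\ \text{ on }\mathbb R .
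$$
The difference between the right and left sides is a positive linear functional on $C_c^\infty(\mathbb R)$. It is therefore a positive locally finite measure $\nu$ on $\mathbb R$:
$$
-\int A\varphi\,dw-L(\varphi)=\int\varphi\,d\nu\qquad\big(\varphi\in C_c^\infty(\mathbb R)\big).\tag{7}
$$

### Step 3. A subharmonic solution

Put
$$
u(z)=\sigma|y|-\int_{\mathbb R}\frac{|y|}{|z-t|^2}\,dw(t)-\sum_kG_{\lambda_k}(z).
$$
We check that the integral and the series converge absolutely in $L^1(D)$ for every disc $D$.

The $L^1(D)$ norm of $|y|/|z-t|^2$ is at most $C_D/(1+t^2)$, and $\int(1+t^2)^{-1}dw\le K$. This handles the integral.

For the series, fix a nonzero $\varphi\ge0$ in $C_c^\infty(\mathbb R)$. Then $P\varphi(\lambda)\ge c\,|\operatorname{Im}\lambda|/(1+|\lambda|^2)$ for some $c>0$. Since $L(\varphi)<\infty$,
$$
\sum_k\frac{|\operatorname{Im}\lambda_k|}{1+|\lambda_k|^2}<\infty .
$$
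Each $G_\lambda$ is locally integrable, and $0\le G_\lambda(z)\le2|y|\,|\operatorname{Im}\lambda|/|z-\lambda|^2$. So a tail of the series converges uniformly on $D$.

We may therefore apply (4) and (5) term by term. For $\Phi\in C_c^\infty(\mathbb C)$ and $\varphi=\Phi|_{\mathbb R}$, using (7), we get
$$
\mu[u](\Phi)=\frac\sigma\pi\int\varphi\,dx-\int A\varphi\,dw-\sum_k\big(P\varphi(\lambda_k)-\Phi(\lambda_k)\big)
=\sum_k\Phi(\lambda_k)+\int\varphi\,d\nu .
$$
Thus
$$
u\le\sigma|y|,\qquad\mu[u]=n_\Lambda+\nu.\tag{8}
$$

### Step 4. Rounding

Write $\ell(y)=\log^+(1/|y|)$. This function is integrable on $\mathbb R$.

**Lemma.** *Let $\nu$ be a positive locally finite measure on $\mathbb R$. There are a real sequence $\Gamma$ without finite limit points (possibly finite or empty), a function $W\in L^1_{\rm loc}(\mathbb C)$ and a constant $C_1$ such that*
$$
\mu[W]=n_\Gamma-\nu,\qquad W(z)\le C_1\big(1+\ell(y)\big)\quad(y\ne0).
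$$

*Proof.* We round the part of $\nu$ outside a large interval, and discard the part inside it to compensate for the rounding error. Choose $R\ge1$ such that the numbers
$$
b=\nu([-R,R]),\qquad\theta=\min\big\{1,\ \nu(\mathbb R\setminus[-R,R])\big\}
$$
satisfy $b\ge4\theta$. This is possible because, as $R\to\infty$, either $b\to\infty$ or $\theta\to0$, and $b$ increases to $\nu(\mathbb R)$. If $\nu=0$, any $R$ works.

Let $N$ be a nondecreasing distribution function of $\nu|_{\{|t|>R\}}$ that vanishes on $[-R,R]$. Let $n(t)$ be $N(t)$ rounded to an integer towards zero. Then $n$ is nondecreasing and integer-valued, so $dn=n_\Gamma$ for a sequence $\Gamma$ as in the statement. Also $|N-n|\le\theta$. Define
$$
W(z)=\int_{|t|>R}\big(N(t)-n(t)\big)\operatorname{Re}\Big(\frac1{t-z}-\frac1t\Big)\,dt-\int_{[-R,R]}\log|z-t|\,d\nu(t).
$$

Let $y\ne0$ and $\rho=2+|z|$. We first estimate the kernel of the first integral. For $|t|\le2\rho$, bound its two terms separately, using $|t-z|\ge\max(|t-x|,|y|)$. For $|t|>2\rho$, their difference has modulus at most $2\rho/t^2$. This gives
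$$
\int_{|t|\ge1}\Big|\frac1{t-z}-\frac1t\Big|\,dt
\le2\log(2\rho)+\Big(2+2\log\frac{3\rho}{|y|}\Big)+2
\le4\log\rho+2\ell(y)+8.\tag{9}
$$
So $W$ is locally integrable and Fubini's theorem applies. By (3), for $\Phi\in C_c^\infty(\mathbb C)$ and $\varphi=\Phi|_{\mathbb R}$,
$$
\mu[W](\Phi)=\int_{\mathbb R}(N-n)\,\varphi'\,dt-\int_{[-R,R]}\varphi\,d\nu=\int\varphi\,dn-\int\varphi\,d\nu .
$$

For $|t|\le R$ we have
$$
|z-t|\ge\frac{\rho\,\min(1,|y|)}{2R+4}.\tag{10}
$$
Indeed, if $\rho\ge2R+4$ then $|z-t|\ge\rho/2$. Otherwise use $|z-t|\ge|y|$. Combining (9) and (10),
$$
W(z)\le(4\theta-b)\log\rho+(2\theta+b)\,\ell(y)+8\theta+b\log(2R+4).
$$
The first term is nonpositive by the choice of $R$. ∎

### Conclusion of (iv)⇒(i)

By (8) and the Lemma, $\mu[u+W]=n_\Lambda+n_\Gamma$. By Weierstrass's theorem, some entire function $f_0$ has exactly this counting measure of zeros. By Weyl's lemma, $u+W-\log|f_0|$ agrees almost everywhere with a harmonic function on $\mathbb C$, that is, with $\operatorname{Re}q$ for some entire $q$.

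The function $f=f_0e^q$ is not identically zero and vanishes on $\Lambda$. Almost everywhere,
$$
\log|f|=u+W\le\sigma|y|+C_1\big(1+\ell(y)\big).
$$
Now $\log|f(z)|$ is at most the mean of $\log|f|$ over the unit disc centred at $z$. The mean of $\ell$ over any unit disc is at most $\frac2\pi\int_{\mathbb R}\ell=\frac4\pi$. Hence
$$
\log|f(z)|\le\sigma|y|+\sigma+C_1(1+4/\pi)\qquad(z\in\mathbb C).
$$
So $f\in B_\sigma^\infty$, and (i) holds. ∎

## 4. Necessity: (i)⇒(ii)

Let $f\not\equiv0$ in $B_\sigma^\infty$ vanish on $\Lambda$. Since $0\notin\Lambda$, we may divide by a power of $z$ and by a constant to arrange that $f(0)\ne0$ and
$$
h:=\sigma|y|-\log|f|\ge0 .
$$
We show that $L(\varphi)\le h(0)$ for every $\varphi\in R\mathcal P_0^m$.

Put $V=P\varphi$. This function is nonnegative, continuous on $\mathbb C_*$, harmonic off $\mathbb R$ and even in $y$. It tends to $0$ at infinity, since $\varphi$ is integrable and has bounded support.

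**$V$ is subharmonic on $\mathbb C_*$.** For every $x\in\mathbb R_*$,
$$
\liminf_{y\downarrow0}\frac{V(x+iy)-V(x)}y\ge0 .
$$
This follows from (1) if $\varphi(x)>0$, and from $V\ge0$ if $\varphi(x)=0$.

Let $D$ be an open disc with $\overline D\subset\mathbb C_*$, and let $H$ be the harmonic function in $D$ with boundary values $V$. For $\varepsilon>0$ put $Q=V-H+\varepsilon|y|$. At each $x\in D\cap\mathbb R$,
$$
\liminf_{y\downarrow0}\frac{Q(x+iy)+Q(x-iy)-2Q(x)}{2y}\ge\varepsilon ,
$$
so $x$ is not a maximum point of $Q$. As $Q$ is harmonic in $D\setminus\mathbb R$, its maximum over $\overline D$ is attained on $\partial D$. Letting $\varepsilon\to0$ gives $V\le H$ in $D$, as required.

**Truncation.** Fix $0<\varepsilon<1$ and put
$$
v=\big((1-\varepsilon)V-\varepsilon\big)^+ .
$$
This function is continuous and subharmonic on $\mathbb C_*$, and it has bounded support. The conditions on $\varphi$ give $\varphi\le(1+\varepsilon)\psi+c$ for some constant $c$. By (2), on bounded sets,
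$$
v(z)\le(1-\varepsilon^2)\log(1/|z|)+O(1).\tag{11}
$$
Hence $v+\log|z|$ tends to $-\infty$ at $0$. With the value $-\infty$ there, it is subharmonic on all of $\mathbb C$. Therefore $\mu[v]\ge-\delta_0$.

**Integration by parts.** For $0<r<1$, let $\eta_r\ge0$ be a smooth radial function of integral $1$ supported in $\{|z|\le r\}$. Then $v_r=v*\eta_r$ is a nonnegative function in $C_c^\infty(\mathbb C)$, and $\frac1{2\pi}\Delta v_r\ge-\eta_r$. Since $f$ vanishes on $\Lambda$ and $h\ge0$,
$$
\sum_kv_r(\lambda_k)-\frac\sigma\pi\int_{\mathbb R}v_r\,dx
\le-\mu[h](v_r)
=-\frac1{2\pi}\iint h\,\Delta v_r\,dx\,dy
\le\iint h\,\eta_r\,dx\,dy .
$$

Let $r\to0$. The right side tends to $h(0)$, because $h$ is continuous at $0$. On the left, $v_r\to v$ pointwise on $\mathbb C_*$, and all the $v_r$ are supported in one disc. By (11) and the superharmonicity of $-\log|z|$, we have $0\le v_r\le c'-\log|z|$ on that disc, with $c'$ independent of $r$. Dominated convergence therefore gives
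$$
\sum_kv(\lambda_k)\le h(0)+\frac\sigma\pi\int_{\mathbb R}v\,dx\le h(0)+\frac\sigma\pi\int_{\mathbb R}\varphi\,dx .
$$
Finally, $v\uparrow V$ as $\varepsilon\downarrow0$, so $L(\varphi)\le h(0)$ by monotone convergence. This proves (ii) and completes the proof of the Theorem. ∎
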